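# Fast Reed–Solomon decoding in characteristic two by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Al-Naffouri and Han proved that the Reed–Solomon code of length $n=2^m$ over $\mathbb F_{2^m}$, with redundancy $T$ a power of two, can be encoded systematically in $O(n\log T)$ field operations and decoded in $O(n\log T+T\log^2T)$. We give a short, self-contained proof. The algorithm works with partial fractions throughout, and its only transform comes from the formula for adding two fractions. It needs no polynomial basis, inverse transform, polynomial division or half-GCD. Correctness follows from counting poles.

## 1. The theorem and its history

Let $F=\mathbb F_{2^m}$ and $n=2^m$. The Reed–Solomon code of dimension $k$ is

$$\mathcal C_k=\{(f(z))_{z\in F}: f\in F[x],\ \deg f<k\}.$$

We count additions, multiplications, inversions and zero tests in $F$. Throughout, $\log N$ means $\max(1,\log_2N)$.

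**Theorem** (Lin, Al-Naffouri and Han [1]). *Suppose that $T=n-k<n$ is a power of two. Let $V\subset F$ be an $\mathbb F_2$-subspace of size $T$, and put $B=F\setminus V$. There are deterministic algorithms for the following tasks.*

**(a) Systematic encoding.** *Given $k$ symbols indexed by $B$, compute the codeword that extends them, in $O(n\log T)$ operations.*

**(b) Decoding.** *Given a word $r$, compute the codeword within Hamming distance $T/2$ of $r$, or report that none exists, in $O(n\log T+T\log^2T)$ operations.*

### Previous proofs

Justesen [2] obtained $O(n\log^2n)$ decoding over special fields that support a multiplicative FFT. Gao's decoder [3] takes $O(n\log^2n\log\log n)$ operations over any finite field.

The proof in [1] uses the Lin–Chung–Han (LCH) polynomial basis and its FFT [4]. It develops Newton division and a half-GCD algorithm in that basis, and takes ten lemmas in all.

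The simplest earlier proof that I know is due to Tang and Han [5]. They replace the half-GCD by divide-and-conquer interpolation, building on the module theory of Dabiri and Blake [6]. Tang, Han, Pei and Chen [7] give a more direct derivation of the key equation and treat generalized Reed–Solomon codes with arbitrary $n-k$. Both papers retain the LCH machinery.

### What is new

The contribution is the proof. The bound is that of [1], and I make no claim about constant factors. Every function that the algorithm handles is stored as a partial fraction, and three observations then do the computational work.

1. Evaluating a partial fraction on an additive coset reduces directly to two problems of the same kind and half the size.
2. In characteristic two, its derivative is a partial fraction in $x^2$ with the same residues.
3. Multiplying two partial fractions with disjoint poles requires only the values of each at the poles of the other.

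Thus one routine serves every stage of encoding and decoding.

| Part of the proof | In [5, 7] | Here |
|---|---|---|
| Representation | Subspace polynomials and the LCH basis | A list of residues |
| Transforms | FFT and inverse FFT | One identity, (1) below |
| Encoding and syndrome | The block-sum identity [1, Lemma 10] and quotients by a basis polynomial | One partial fraction expansion |
| Key equation | Module bases, projections and a minimality criterion | Three properties preserved by products, and a count of poles |
| Error values | Differentiation in the LCH basis | The same identity, at the squared points |

The proof uses no result from the references, and the algorithm needs no precomputed tables.

### Ideas taken from elsewhere

The folding map $x^2+vx$ underlies the additive FFTs [4, 8]. Lemma 2 is an instance of the Cauchy form of the systematic generator matrix, due to Roth and Seroussi [9]. Viewing errors as poles goes back to Goppa [10]. Interpolating the re-encoding discrepancy is due to Welch and Berlekamp [11], and the error-value formula is of Forney's type [12].

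The recursion and pivot rule in Lemma 3 are rational versions of those of Beckermann and Labahn [13] and of [5]. Olshevsky and Pan [14] use divide-and-conquer products of rational matrices for tangential interpolation. The related idea of computing only with tables of values appears in [15] and, for rational interpolation at progressions and roots of unity, in [16].

## 2. Evaluating partial fractions

All signs are $+$, since the characteristic is two. The *degree* of a rational function is the degree of its numerator minus that of its denominator, with $\deg 0=-\infty$. A *pole* is a root of the reduced denominator.

For $A\subseteq F$, an *$A$-fraction* is a function

$$R(x)=R_\infty+\sum_{a\in A}\frac{R_a}{x+a},$$

stored as its list of coefficients. By partial fraction decomposition, the $A$-fractions are exactly the rational functions of degree at most $0$ whose poles are simple and lie in $A$. The coefficient $R_a$ is the residue at $a$. We use the same notation for matrices whose entries are $A$-fractions.

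A *coset* means a coset of an $\mathbb F_2$-subspace of $F$.

**Lemma 1.** *Let $A$ and $\tilde A$ be distinct cosets of a subspace $U$ of size $N$. An $A$-fraction $R$ and its derivative $R'$ can be evaluated at all points of $\tilde A$ in $O(N\log N)$ operations.*

*Proof.* We may assume that $R_\infty=0$ and $N>1$. Choose a nonzero $v\in U$ and put $q(x)=x^2+vx$. This map is additive with kernel $\{0,v\}\subseteq U$. It therefore maps $A$ and $\tilde A$ two-to-one onto distinct cosets of $q(U)$.

Since $(x+a)(x+a+v)=q(x)+q(a)$, we have

$$\frac{R_a}{x+a}+\frac{R_{a+v}}{x+a+v}=\frac{(R_a+R_{a+v})\,x+\big((a+v)R_a+aR_{a+v}\big)}{q(x)+q(a)}.\tag{1}$$

Summing over the pairs $\{a,a+v\}\subseteq A$ gives

$$R(x)=x\,R^{(1)}(q(x))+R^{(0)}(q(x)),$$

where $R^{(0)}$ and $R^{(1)}$ are $q(A)$-fractions whose coefficients are read from (1). Evaluate both on $q(\tilde A)$ recursively and combine the results. The cost satisfies $C(N)=2C(N/2)+O(N)$, so it is $O(N\log N)$.

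For the derivative, note that $R'(x)=\sum_{a\in A}R_a/(x^2+a^2)$. Squaring is additive and injective, so it maps $A$ and $\tilde A$ to distinct cosets of one subspace. Apply the same algorithm to these cosets. ∎

The set $B$ is a union of $n/T-1$ cosets of $V$. Applying Lemma 1 to one coset at a time gives the following.

**Corollary.** *In $O(n\log T)$ operations one can evaluate a $V$-fraction and its derivative on $B$, or a $B$-fraction on $V$.*

No searching or sorting is hidden in these bounds. List a coset as $a+\sum_j i_jv_j$, where $(v_j)$ is a basis of the subspace and $i=\sum_j i_j2^j$ runs through $0,\dots,N-1$. With $v=v_0$, the pairs in (1) are adjacent entries. Applying $q$ to every second entry, squaring every entry, or taking either half of the list produces another list of this form.

## 3. Encoding

Put

$$h(x)=\sum_{a\in V}\frac1{x+a}=\frac{Z'(x)}{Z(x)},\qquad\text{where } Z(x)=\prod_{a\in V}(x+a).$$

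At each of the $T$ points of $V$, the polynomial $Z'$ takes the same nonzero value $\gamma=\prod_{w\in V\setminus\{0\}}w$. Since $\deg Z'<T$, it is the constant $\gamma$. Hence $h=\gamma/Z$, and $h(b)\ne0$ for $b\in B$.

To a word $y$ we attach the $B$-fraction

$$S_y(x)=\sum_{b\in B}\frac{y_b/h(b)}{x+b}.$$

**Lemma 2.** *If $c\in\mathcal C_k$, then $S_c(a)=c_a$ for every $a\in V$.*

*Proof.* Let $D(x)=h(x)(x^n+x)=\gamma\prod_{b\in B}(x+b)$. The polynomial $x^n+x$ vanishes on $F$ and has derivative $1$, while $h$ has residue $1$ at each point of $V$. Therefore

$$D(a)=1\quad(a\in V),\qquad D'(b)=h(b)\quad(b\in B).\tag{2}$$

Let $c$ be the list of values of $f$, where $\deg f<k=\deg D$. Then $f/D$ is a $B$-fraction of negative degree, with residue $c_b/h(b)$ at $b$. So $f/D=S_c$, and its value at $a\in V$ is $f(a)=c_a$. ∎

**Proof of Theorem (a).** Since $|B|=k$, the given symbols extend to a unique codeword $c$. Evaluate $h$ on $B$, form $S_c$, and evaluate it on $V$. By Lemma 2 these values are the missing symbols. By the Corollary the cost is $O(n\log T)$. ∎

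## 4. Interpolation

For a column $\psi\in F(x)^2$ and a pair $d\in\mathbb Z^2$, write $\deg\psi\le d$ if $\deg\psi_1\le d_1$ and $\deg\psi_2\le d_2$.

**Lemma 3.** *Suppose we are given a coset $A$ of size $N$, nonzero columns $u_a\in F^2$ for $a\in A$, and a pair $d\in\mathbb Z^2$. In $O(N\log^2N)$ operations one can compute a $2\times2$ matrix $G$ of $A$-fractions and a pair $d^*\in\mathbb Z^2$ such that:*

1. *$G_au_a=0$ for every $a\in A$;*
2. *$\det G=\prod_{a\in A}(x+a)^{-1}$;*
3. *$d_1^*+d_2^*=d_1+d_2-N$, and $\deg\psi\le d$ implies $\deg G\psi\le d^*$.*

*Proof.* First let $A=\{a\}$ and $u_a=(\alpha_1,\alpha_2)^{\mathsf T}$. Among the indices $j$ with $\alpha_j\neq0$, choose one with the least $d_j$. The statement is symmetric in the two indices, so assume $j=1$. Put $\lambda=\alpha_2/\alpha_1$ and

$$G=\begin{pmatrix}1&0\\[2pt] \dfrac{\lambda}{x+a}&\dfrac1{x+a}\end{pmatrix},\qquad d^*=(d_1,\ d_2-1).$$

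Property 1 says that $\lambda\alpha_1+\alpha_2=0$, and property 2 is clear. Property 3 holds because $\lambda=0$ or $d_1\le d_2$.

For $N>1$, split $A$ into two cosets $A_0$ and $A_1$ of a subspace of size $N/2$, and proceed as follows.

- Solve the problem on $A_0$ with the columns $u_a$ and the pair $d$. Call the result $(H,\tilde d)$.
- Solve the problem on $A_1$ with the columns $H(a)u_a$ and the pair $\tilde d$. These columns are nonzero by property 2 for $H$. Call the result $(K,d^*)$.
- Return $G=KH$ and $d^*$.

The two factors have no pole in common, so $G$ is a matrix of $A$-fractions. Its coefficients are

$$G_\infty=K_\infty H_\infty,\qquad G_a=\begin{cases}K(a)H_a,&a\in A_0,\\ K_aH(a),&a\in A_1.\end{cases}\tag{3}$$

Property 1 follows from (3), because $H_au_a=0$ on $A_0$ and $K_aH(a)u_a=0$ on $A_1$. Property 2 follows by multiplying determinants. Property 3 follows by applying $H$ and then $K$.

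Besides the two recursive calls and $O(N)$ further operations, we need only the values of $H$ on $A_1$ and of $K$ on $A_0$. Lemma 1 supplies these. The cost satisfies $C(N)=2C(N/2)+O(N\log N)$, so it is $O(N\log^2N)$. ∎

## 5. Decoding

Given the received word $r$, the decoder takes four steps.

1. Compute $\sigma_a=r_a+S_r(a)$ for all $a\in V$.
2. Apply Lemma 3 with $A=V$, $u_a=(1,\sigma_a)^{\mathsf T}$ and $d=(0,-1)$. Choose $i$ with $d_i^*$ least, and let $(P,Q)$ be row $i$ of $G$.
3. Evaluate $P$, $Q$ and $Q'$ on $B$. For $b\in B$, put
$$\hat c_b=\begin{cases}r_b+h(b)P(b)/Q'(b)&\text{if }Q(b)=0\text{ and }Q'(b)\ne0,\\ r_b&\text{otherwise.}\end{cases}$$
4. Extend $(\hat c_b)_{b\in B}$ to a codeword $\hat c$ by part (a). Return $\hat c$ if it is within distance $T/2$ of $r$. Otherwise report failure.

**Proof of Theorem (b).** Steps 1, 3 and 4 cost $O(n\log T)$ by the Corollary, and step 2 costs $O(T\log^2T)$. If no codeword is within distance $T/2$ of $r$, step 4 reports failure.

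Suppose then that $r=c+e$, where $c\in\mathcal C_k$ and $e$ has $\nu\le T/2$ nonzero entries. It suffices to show that $\hat c_b=c_b$ for all $b\in B$.

Put $S=S_e=S_r+S_c$. Then $\deg S\le-1$, and the poles of $S$ are simple and lie in $B$. By its definition and Lemma 2,

$$\operatorname{res}_bS=e_b/h(b)\quad(b\in B),\qquad S(a)=\sigma_a+e_a\quad(a\in V).\tag{4}$$

*We claim that $P=QS$.* Consider $R=P+QS$. The poles of $P$ and $Q$ lie in $V$ and those of $S$ lie in $B$, so all poles of $R$ are simple. A pole at $b\in B$ requires $e_b\ne0$. At $a\in V$, property 1 gives $P_a+Q_a\sigma_a=0$, so the residue of $R$ is

$$P_a+Q_aS(a)=Q_ae_a.$$

Thus every pole of $R$ is an error position, and its reduced denominator has degree at most $\nu$. If $R\neq0$, it follows that $\deg R\ge-\nu$.

On the other hand, $R$ is entry $i$ of $G\,(1,S)^{\mathsf T}$, and $\deg(1,S)^{\mathsf T}\le d$. Property 3 gives

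$$\deg R\le d_i^*\le\frac{d_1+d_2-T}{2}=-\frac{T+1}{2}<-\nu.\tag{5}$$

Hence $R=0$, which proves the claim.

Now fix $b\in B$. By property 2 the matrix $G(b)$ is invertible, so $P(b)$ and $Q(b)$ are not both zero.

- If $e_b=0$, then $S$ has no pole at $b$, and $P(b)=Q(b)S(b)$. This forces $Q(b)\ne0$, so $\hat c_b=r_b=c_b$.
- If $e_b\ne0$, then $S$ has a simple pole at $b$ and $QS=P$ has none. Hence $Q(b)=0$ and, by (4), $P(b)=Q'(b)\,e_b/h(b)$. Since $P(b)\neq0$, also $Q'(b)\ne0$. So $\hat c_b=r_b+e_b=c_b$.

This completes the proof of the theorem. ∎

## 6. Arbitrary redundancy

This section is not needed for the theorem. It shows that the same argument gives the known extension to arbitrary $n-k$ [5, 7].

**Proposition.** *Let $1\le k<n$ and $\rho=n-k$. A codeword of $\mathcal C_k$ can be recovered from at most $\rho/2$ errors in $O(n\log\rho+\rho\log^2\rho)$ operations.*

*Proof.* Let $T$ be the power of two with $\rho\le T<2\rho$. Take a subspace $V$ of size $T$, and define $B$, $h$, $D$ and $S_r$ as before; now $B$ may be empty. Run steps 1–3 with $d=(0,\ T-\rho-1)$.

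Let $c$ be the list of values of $f$, and put $S=S_r+f/D$. The poles of $S$ are simple and lie in $B$, and (4) holds by (2). Since $\deg D=n-T$, we have $\deg S\le T-\rho-1$. The bound (5) becomes $\deg R\le-(\rho+1)/2<-\nu$. So the argument of Section 5 again gives $P=QS$ and $\hat c_b=c_b$ on $B$.

It remains to find $e_a$ for $a\in V$. The residue $Q_ae_a$ of $R=0$ vanishes, so $e_a=0$ whenever $Q_a\ne0$.

Suppose $Q_a=0$. Then $P_a=Q_a\sigma_a=0$, so the row $(P,Q)$ has no pole at $a$. If this row vanished at $a$, then $\det G$ would have no pole there, contrary to property 2. As $P(a)=Q(a)S(a)$, we get $Q(a)\ne0$, and (4) gives

$$e_a=\sigma_a+P(a)/Q(a).$$

To obtain these values, compute $Q_\infty+\sum_{w\in V\setminus\{a\}}Q_w/(a+w)$ for all $a\in V$, and likewise for $P$. Split $V$ into two cosets, compute the contribution of each to the other by Lemma 1, and recurse within each. This costs $O(T\log^2T)$. ∎
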